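\documentclass[11pt,oneside]{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}
\usepackage{paralist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\rk}{rk}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Si}{\mathcal{S}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\eps}{\varepsilon}

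\begin{document}

\title[Component graphs of the once-punctured torus]{A short proof that the
component graphs of the once-punctured torus are connected}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ricke proved that the graph of strongly reduced components is connected for two
Jacobian algebras of the Markov quiver, one of infinite and one of finite
dimension. She also showed that the rigid vertices span a connected graph in the
first case and two isomorphic connected graphs in the second. We give a short
proof of this theorem. The components whose $\bg$-vector has non-negative sum are
written down by rank conditions, and two reflection functors run the Euclidean
algorithm on them. All other components are obtained by transposing matrices.
\end{abstract}

\subjclass[2020]{Primary 16G20; Secondary 13F60}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

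\section{Introduction}

Strongly reduced components of module varieties arose in the search for bases of
cluster algebras. Cerulli Irelli, Labardini-Fragoso and Schr\"oer \cite{CLS}
defined them for any basic algebra $A$, of finite dimension or not, and showed
that the $E$-invariant decides which of their direct sums are again strongly
reduced. This information is recorded in a graph $\Gamma(A)$. Its vertices are the
indecomposable strongly reduced components of the varieties of decorated
representations of $A$. Two vertices $Z$ and $Z'$, which may coincide, are joined
when $E_A(Z,Z')=E_A(Z',Z)=0$. A vertex $Z$ is \emph{$E_A$-rigid} if $E_A(Z)=0$.

A triangulation of the once-punctured torus gives the Markov quiver $Q$:
\[
\xymatrix@R=3pc@C=2.2pc{
& 2 \ar@<2pt>[dr]^{\beta_2} \ar@<-2pt>[dr]_{\beta_1} & \\
1 \ar@<2pt>[ur]^{\alpha_2} \ar@<-2pt>[ur]_{\alpha_1} & &
3 \ar@<2pt>[ll]^{\gamma_2} \ar@<-2pt>[ll]_{\gamma_1}}
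\]
Let $\Lambda$ and $\Lambda'$ be the completed Jacobian algebras of the potentials
\[
W=\gamma_1\beta_1\alpha_1+\gamma_2\beta_2\alpha_2
\qquad\text{and}\qquad
W'=W-\gamma_2\beta_1\alpha_2\gamma_1\beta_2\alpha_1 .
\]
The algebra $\Lambda$ has infinite dimension \cite{DWZ}, while $\Lambda'$ has
finite dimension \cite{La,Lad}. Put $\Gamma=\Gamma(\Lambda)$ and
$\Gamma'=\Gamma(\Lambda')$. Our aim is a short proof of the main result of
\cite{Ri}.

\begin{theorem}[Ricke]\label{main}\leavevmode
\begin{compactenum}[(i)]
\item Both $\Gamma$ and its full subgraph on the $E_\Lambda$-rigid vertices are
connected.
\item The graph $\Gamma'$ is connected and contains $\Gamma$ as a full subgraph.
Its full subgraph on the $E_{\Lambda'}$-rigid vertices has exactly two connected
components, and these are isomorphic.
\end{compactenum}
\end{theorem}

Ricke classifies the relevant strings and bands of $\Lambda$ case by case and finds
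their neighbours by an analysis of subwords. She passes to $\Lambda'$ by means of
tameness, the Auslander--Reiten translation, the $\bg$-vectors of cluster
variables and Reading's description \cite{Re} of curves on the torus.

We never classify modules. Call the sum of the entries of a $\bg$-vector its
\emph{level}. A dimension count shows that some explicit varieties, defined by rank
conditions, are strongly reduced components for both algebras. They realise every
$\bg$-vector of level $\geq 0$, so there are no other components of such level. On
these varieties the $E$-invariant is the dimension of a $\Hom$-space plus a
bilinear form in three coordinates $(p,q,\ell)$. Two fully faithful functors act on
$(p,q)$ by elementary matrices and preserve the form. They carry three edges at a
simple module to a family of edges that connects $\Gamma$. Negative levels occur
only for $\Lambda'$, and a symmetry of $\Gamma'$ reverses the level. Apart from
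standard facts, we use only the two general results of \cite{CLS} stated in
Theorem~\ref{cls}, which are also part of the background of \cite{Ri}.

Several ingredients have appeared before. Our varieties consist of modules over the
algebra $A(2)$ of Kra\'skiewicz and Weyman \cite{KW}. They describe its components
by ranks, note that its Tits form is a square, and find generic decompositions by
Euclidean reductions of up-and-down graphs. The test module in Lemma~\ref{seed} is
one of their up-and-down modules. The band bricks of this algebra are related to
Christoffel words in \cite{DLPPRT}. Our functors are Bernstein--Gelfand--Ponomarev
reflections \cite{BGP} for a Kronecker subquiver, extended to the third vertex as
in the mutation of \cite{DWZ}. General presentations are due to Derksen and Fei
\cite{DF} and Plamondon \cite{P}, and the symmetry of $\Gamma'$ is the usual
transposition, as in \cite{AIR}.

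There are also later results for other surfaces, proved with more machinery.
Yurikusa \cite{Y} showed that the exchange graph of cluster-tilting objects of a
once-punctured closed surface has two connected components. This concerns the rigid
vertices only. For surfaces with non-empty boundary, strongly reduced components
are described by laminations in \cite{GLS,GLW}. Their behaviour under mutation is
studied in \cite{GLS2}. We do not use these results.

Section~\ref{s:back} fixes notation. Section~\ref{s:class} classifies the components
of non-negative level. Parts (i) and (ii) of Theorem~\ref{main} are proved in
Sections~\ref{s:conn} and~\ref{s:fd}.

\section{Background}\label{s:back}

\subsection{Decorated representations}
Let $A$ be $\Lambda$ or $\Lambda'$. Its representations are the finite-dimensional
nilpotent complex representations of $Q$ that satisfy its relations. We write
$\hom$ for $\dim\Hom$, $S_k$ for the simple module at the vertex $k$, and $[a]_+$
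for $\max(a,0)$. A \emph{brick} is a module $M$ with $\End(M)=\CC$.

A \emph{decorated representation} is a pair $\M=(M,\bv)$ with $M$ a representation
and $\bv\in\NN^3$. We identify $M$ with $(M,0)$. The \emph{negative simple}
$\Si_k^-$ has $M=0$ and $\bv$ the $k$-th unit vector. Let $\bd$ be the dimension
vector of $M$. The $\bg$-vector of $\M$, and its $E$-invariant with a decorated
representation $\N=(N,\mathbf w)$, are
\begin{align*}
g_k(\M)&=\dim\Ext^1_A(S_k,M)-\hom(S_k,M)+v_k,\\
E(\M,\N)&=\hom(M,N)+\bd\cdot\bg(\N).
\end{align*}
We set $E(\M)=E(\M,\M)$ and call $\ell=g_1+g_2+g_3$ the \emph{level}. The
homological description of $E$ in \cite[Proposition~3.5]{CLS} and the
Auslander--Reiten formula give
\begin{equation}\label{ext}
E(\M,\N)\geq\dim\Ext^1_A(M,N)\geq0 .
\end{equation}

\subsection{Strongly reduced components}
The group $G_\bd=\prod_k\mathrm{GL}_{d_k}(\CC)$ acts on the variety
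$\rep_\bd(A)\times\{\bv\}$ of decorated representations. For irreducible closed
subsets $Z,Z'$ of such varieties, $\bg(Z)$, $\ell(Z)$, $E(Z)$ and $E(Z,Z')$ denote
generic values. An irreducible component $Z$ is \emph{strongly reduced} if, for
general $\M\in Z$,
\[
\dim Z-\dim G_\bd\M=\dim\Ext^1_A(M,M)=E(\M).
\]
It is \emph{indecomposable} if its general element is.

\begin{theorem}[{\cite[Theorems~1.2(i) and~1.3]{CLS}}]\label{cls}
For any basic algebra the following hold.
\begin{compactenum}[(i)]
\item A strongly reduced component is determined by its generic $\bg$-vector.
\item If $Z$ and $Z'$ are strongly reduced components with $E(Z,Z')=E(Z',Z)=0$,
then $\overline{Z\oplus Z'}$ is a strongly reduced component.
\end{compactenum}
\end{theorem}

We recognise strongly reduced components by their dimension.

\begin{lemma}\label{crit}
Let $Z\subseteq\rep_\bd(A)\times\{\bv\}$ be closed, irreducible and
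$G_\bd$-stable. If $\dim Z=\dim G_\bd+\bd\cdot\bg(Z)$, then $Z$ is a strongly
reduced component.
\end{lemma}

\begin{proof}
Take a general $\M\in Z$, and let $t$ be the dimension of the tangent space of
$\rep_\bd(A)$ at $M$. Voigt's lemma \cite{Ga} and \eqref{ext} give
\[
\dim Z\leq t\leq\dim G_\bd\M+\dim\Ext^1_A(M,M)\leq\dim G_\bd\M+E(\M).
\]
Since $\dim G_\bd\M=\dim G_\bd-\hom(M,M)$, the right side equals
$\dim G_\bd+\bd\cdot\bg(Z)$. So equality holds throughout.
\end{proof}

\section{Classification of the components of non-negative level}\label{s:class}

The \emph{rotation} $1\mapsto2\mapsto3\mapsto1$,
$\alpha_i\mapsto\beta_i\mapsto\gamma_i\mapsto\alpha_i$ preserves $W$ and $W'$ up to
cyclic equivalence. It therefore acts on $\Gamma$ and $\Gamma'$, and it permutes the
entries of $\bg$-vectors cyclically.

\subsection{The components}
The relations of $\Lambda$ are $\beta_i\alpha_i$, $\gamma_i\beta_i$ and
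$\alpha_i\gamma_i$ for $i=1,2$. Each relation of $\Lambda'$ differs from one of these
by a path of length five.

\begin{lemma}\label{level}\leavevmode
\begin{compactenum}[(i)]
\item For a decorated representation of $\Lambda$ we have
\[
g_1=2d_2-\rk\beta_1-\rk\beta_2-d_1+v_1,
\]
and $g_2,g_3$ are given by rotating this formula. Its level is non-negative.
\item A representation of $Q$ killed by all paths of length three is a
$\Lambda$-module if and only if it is a $\Lambda'$-module. In that case it has the
same $\bg$-vector over both algebras.
\end{compactenum}
\end{lemma}

\begin{proof}
(i) To extend $M$ by $S_1$ we add a basis vector at the vertex $1$ and choose its
images $y_i\in M_2$ under $\alpha_i$, subject to $\beta_iy_i=0$. Thus
$\Hom(S_1,M)$ and $\Ext^1_\Lambda(S_1,M)$ are the kernel and cokernel of
\[
(\alpha_1,\alpha_2)\colon M_1\longrightarrow\Ker\beta_1\oplus\Ker\beta_2 .
\]
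This proves the formula. Hence $\ell\geq d_1+d_2+d_3-r$, where $r$ is the sum of the
ranks of the six arrows. The relation $\beta_i\alpha_i=0$ gives
$\rk\alpha_i+\rk\beta_i\leq d_2$. Adding the six inequalities of this kind yields
$2r\leq2(d_1+d_2+d_3)$.

(ii) Such a representation, and each of its extensions by a simple module, is killed
by all paths of length five. On these the two sets of relations agree.
\end{proof}

Let $\cC$ be the category of representations of $Q$ such that, for $i=1,2$,
\[
\gamma_i=0,\qquad\beta_i\alpha_i=0,\qquad
\alpha_i\text{ is injective},\qquad\beta_i\text{ is surjective}.
\]
By Lemma~\ref{level}(ii) they are modules over both algebras. The dimension vectors
that occur are those with $d_2\geq d_1+d_3$. We write them as
\[
\bd=(p-\ell,\;p+q-\ell,\;q-\ell),\qquad
x=(p,q,\ell)\in X:=\{(p,q,\ell)\in\ZZ^3\mid p,q\geq\ell\geq0\},
\]
and call $x$ the \emph{type}. By Lemma~\ref{level}, a module $M\in\cC$ of type $x$
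has
\begin{equation}\label{g}
\bg(M)=\bigl(2(d_2-d_3)-d_1,\;2d_3-d_2,\;-d_3\bigr)=(p+\ell,\;q-p-\ell,\;\ell-q)
\end{equation}
over either algebra. In particular its level is $\ell=d_2-d_1-d_3$. If $M'\in\cC$ has
type $(p',q',\ell')$, then expanding $\bd\cdot\bg(M')$ gives
\begin{equation}\label{E}
E(M,M')=\hom(M,M')+pq'-qp'-\ell\ell'.
\end{equation}
Let $Z_x$ be the closure in $\rep_\bd(Q)$ of the set $U_x$ of points that belong to
$\cC$. All its points are killed by the paths of length three.

\begin{prop}\label{comp}
Let $A$ be $\Lambda$ or $\Lambda'$. Up to rotation, the strongly reduced components
of level $\geq0$ are exactly the varieties $Z_x\times\{\bv\}$ with $x\in X$ and
$\bd\cdot\bv=0$.
\end{prop}

\begin{proof}
To give a point of $U_x$ is to give two injections $\alpha_i$ and two surjections
$\Coker\alpha_i\to M_3$. So $U_x$ is a non-empty open subset of a vector bundle over
the variety of pairs of injections. It is irreducible, and
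\[
\dim U_x=2d_1d_2+2(d_2-d_1)d_3=\dim G_\bd-\ell^2 .
\]
By \eqref{E} we have $\bd\cdot\bg(Z_x)=-\ell^2$. Hence Lemma~\ref{crit} shows that
$Z_x\times\{\bv\}$ is a strongly reduced component when $\bd\cdot\bv=0$. Its level is
$\ell+v_1+v_2+v_3\geq0$.

By Theorem~\ref{cls}(i) it remains to realise, up to rotation, every $\bg\in\ZZ^3$ of
level $\geq0$. If $\bg\in\NN^3$, take $\bd=0$ and $\bv=\bg$. Otherwise rotate so that
$g_3<0$. Then the inequalities
\begin{equation}\label{star}
g_2\leq[-g_3]_+\leq g_1+g_2
\end{equation}
hold for $\bg$ if $g_2+g_3\leq0$, and they hold for its rotation $(g_2,g_3,g_1)$ if
$g_2+g_3>0$. So we may assume \eqref{star}. Put
\[
d_3=[-g_3]_+,\qquad d_2=2d_3-g_2,\qquad d_1=[2(d_2-d_3)-g_1]_+ .
\]
Now \eqref{star} reads $0\leq d_2-d_3\leq g_1$. This implies $d_1\leq d_2-d_3$, so $\bd$
has a type $x\in X$. By \eqref{g}, the vector $\bv=\bg-\bg(Z_x)$ equals
$([g_1-2(d_2-d_3)]_+,\,0,\,[g_3]_+)$. It lies in $\NN^3$ and satisfies
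$\bd\cdot\bv=0$.
\end{proof}

\begin{corollary}\label{full}
The graph $\Gamma$ is the full subgraph of $\Gamma'$ on the vertices of level
$\geq0$. The two algebras give the same $E$-invariants on its vertices.
\end{corollary}

\begin{proof}
By Lemma~\ref{level}(i) every component for $\Lambda$ has level $\geq0$. So the two
vertex sets consist of the same varieties, by Proposition~\ref{comp}. Homomorphism
spaces depend only on $Q$, and the $\bg$-vectors agree by Lemma~\ref{level}(ii).
\end{proof}

\subsection{The indecomposable components}
For $x,y\in X$ write $x\perp y$ if there are $M,N\in\cC$ of types $x,y$ with
$E(M,N)=E(N,M)=0$. By \eqref{E}, \eqref{ext} and the upper semicontinuity of $\hom$,
this implies $E(Z_x,Z_y)=E(Z_y,Z_x)=0$. Since $\bg(Z_x)$ is linear in $x$,
Theorem~\ref{cls} gives
\begin{equation}\label{sum}
x\perp y\quad\Longrightarrow\quad Z_{x+y}=\overline{Z_x\oplus Z_y}.
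\end{equation}
Define two linear maps $X\to X$ by
\[
T_1(p,q,\ell)=(p+q,\,q,\,\ell),\qquad T_2(p,q,\ell)=(p,\,p+q,\,\ell).
\]

\begin{lemma}\label{functor}
There are fully faithful functors $T_1,T_2\colon\cC\to\cC$ that act on types by these
maps. Consequently $x\perp y$ implies $T_jx\perp T_jy$ for $j=1,2$.
\end{lemma}

\begin{proof}
For $M\in\cC$ let $L=\{(\alpha_1m,\alpha_2m)\mid m\in M_1\}\cong M_1$. Let $T_1M$ have
the spaces $M_2$, $(M_2\oplus M_2)/L$ and $M_3$ at the vertices $1$, $2$ and $3$, with
maps
\[
\tilde\alpha_1y=[y,0],\qquad\tilde\alpha_2y=[0,y],\qquad
\tilde\beta_1[y_1,y_2]=\beta_2y_2,\qquad\tilde\beta_2[y_1,y_2]=\beta_1y_1 .
\]
The $\tilde\beta_i$ are well defined because $\beta_i\alpha_i=0$. They are surjective,
and $\tilde\beta_i\tilde\alpha_i=0$. The $\tilde\alpha_i$ are injective because the
$\alpha_i$ are. So $T_1M$ lies in $\cC$. Its dimension vector is
$(d_2,\,2d_2-d_1,\,d_3)$, which has type $(p+q,q,\ell)$.

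Consider a triple $(\varphi,\chi,\psi)$ of linear maps from the spaces of $T_1M$ to
those of $T_1M'$. It commutes with the $\tilde\alpha_i$ if and only if
$\varphi\oplus\varphi$ maps $L$ into $L'$ and induces $\chi$. The condition on $L$ says
that there is a map $\varphi_1\colon M_1\to M_1'$, necessarily unique, with
$\alpha_i\varphi_1=\varphi\alpha_i$ for $i=1,2$. The triple then commutes with the
$\tilde\beta_i$ if and only if $\psi\beta_i=\beta_i\varphi$. Thus morphisms
$T_1M\to T_1M'$ correspond bijectively to morphisms
$(\varphi_1,\varphi,\psi)\colon M\to M'$.

Passing to dual spaces, and exchanging $1$ with $3$ and $\alpha_i$ with $\beta_i$, is a
duality $D$ of $\cC$ that exchanges $p$ and $q$. Put $T_2=DT_1D$. Both $T_1$ and $T_2$
preserve $\hom$ and the form $pq'-qp'-\ell\ell'$, so they preserve $E$ by \eqref{E}.
\end{proof}

The simple module $S_2$ lies in $\cC$ and has type $\eps=(1,1,1)$.

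\begin{lemma}\label{seed}
If $x=(p,q,\ell)\in X$ and $|p-q|\leq\ell$, then $\eps\perp x$.
\end{lemma}

\begin{proof}
Define $M\in U_x$ as follows. The maps $\alpha_1$ and $\alpha_2$ embed $\CC^{d_1}$ as the
first and the last $d_1$ coordinates of $\CC^{d_2}$. The maps $\beta_1$ and $\beta_2$
project onto the last and the first $d_3$ coordinates. The hypothesis says that
$2d_1\leq d_2$ and $2d_3\leq d_2$. Therefore
\[
\hom(M,S_2)=d_2-2d_1=\ell+q-p,\qquad\hom(S_2,M)=d_2-2d_3=\ell+p-q,
\]
and \eqref{E} gives $E(M,S_2)=E(S_2,M)=0$.
\end{proof}

Put $\kappa_1=(1,0,0)$, $\kappa_2=(0,1,0)$ and $\delta=(1,1,0)$. For $\lambda\neq0$ let
$K_\lambda\in\cC$ be the module of dimension vector $(1,1,0)$ with $\alpha_1=1$ and
$\alpha_2=\lambda$. It has type $\kappa_1$, and $DK_\lambda$ has type $\kappa_2$. Since
$T_j\kappa_j=\kappa_j$ and $T_2\kappa_1=T_1\kappa_2=\delta$, the smallest subset of $X$
that contains $\eps,\kappa_1,\kappa_2$ and is stable under $T_1,T_2$ is
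\[
R=\{\kappa_1,\kappa_2\}\cup
\{w\eps,\;w\delta\mid w\text{ a possibly empty word in }T_1,T_2\}.
\]

\begin{prop}\label{vertices}
The vertices of $\Gamma$ are the three negative simples and the rotations of the
$Z_x$ with $x\in R$. Each has level $0$ or $1$, and the rigid ones are those of level
$1$.
\end{prop}

\begin{proof}
An indecomposable decorated representation is a negative simple or has $\bv=0$. The
negative simples are rigid of level $1$. By Proposition~\ref{comp} we only have to
consider the $Z_x$ with $x\neq0$.

The modules $S_2$, $K_1$ and $DK_1$ are bricks. By Lemma~\ref{functor}, $U_x$ therefore
contains a brick for each $x\in R$. Bricks form an open set, so $Z_x$ is
indecomposable, and $E(Z_x)=1-\ell^2$ by \eqref{E}. Here $\ell$ is $0$ or $1$.

For the converse, say that $x$ \emph{splits} if $x=y+z$ with non-zero $y,z\in X$ and
$y\perp z$. By \eqref{sum}, $Z_x$ is then not indecomposable. We show by induction on
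$p+q$ that every non-zero $x=(p,q,\ell)\in X$ lies in $R$ or splits.

Suppose that $|p-q|<\ell$. Then $x-\eps\in X$, and $\eps\perp x-\eps$ by
Lemma~\ref{seed}. So $x=\eps$ or $x$ splits.

Suppose that $p-q\geq\ell$. If $q>0$, then $x=T_1x'$ with $x'=(p-q,q,\ell)\in X$. By
induction $x'$ lies in $R$ or splits, and by Lemma~\ref{functor} so does $x$. If $q=0$,
then $x=p\kappa_1$. There are no non-zero maps between $K_1$ and $K_2^{\oplus(p-1)}$ in
either direction, so $\kappa_1\perp(p-1)\kappa_1$ by \eqref{E}. Thus $x=\kappa_1$ or $x$
splits.

The case $q-p\geq\ell$ is the same, with $T_2$ and $DK_\lambda$ in place of $T_1$ and
$K_\lambda$.
\end{proof}

\section{The graph $\Gamma$ is connected}\label{s:conn}

\begin{proof}[Proof of Theorem~\ref{main}(i)]
By definition $E(\Si_k^-,\M)=0$ and $E(\M,\Si_k^-)=d_k$. So the negative simples are
joined to one another, and each of $Z_\eps$, $Z_{\kappa_1}$, $Z_{\kappa_2}$ is joined to a
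negative simple.

Lemma~\ref{seed} applies to $T_1\eps=(2,1,1)$, to $T_2\eps=(1,2,1)$ and to
$\delta=(1,1,0)$. By Lemma~\ref{functor} we obtain, for every word $w$,
\[
w\eps\perp wT_1\eps,\qquad w\eps\perp wT_2\eps,\qquad w\eps\perp w\delta .
\]
By induction on the length of $w$, the first two relations connect each $Z_{w\eps}$ to
$Z_\eps$ through vertices of level $1$. The third joins $Z_{w\delta}$ to $Z_{w\eps}$.

Rotation permutes the negative simples. By Proposition~\ref{vertices}, every vertex is
therefore connected to them, and every rigid vertex is connected to them through rigid
vertices.
\end{proof}

\begin{remark}
The $w\eps$ are the triples $(p,q,1)$ with $p,q$ positive and coprime. The edges between
them that were used above form the Stern--Brocot tree.
\end{remark}

\section{The finite-dimensional algebra}\label{s:fd}

In this section all modules are over $\Lambda'$. Let $I_k$ be the injective envelope of
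$S_k$, so that $\hom(M,I_k)=d_k$. For $\bg\in\ZZ^3$ put
\[
I^0=\bigoplus_kI_k^{[-g_k]_+},\qquad I^1=\bigoplus_kI_k^{[g_k]_+},\qquad
H_\bg=\Hom(I^0,I^1).
\]
The modules $I^0$ and $I^1$ have no common summand. So each $f\in H_\bg$ is the direct
sum of a minimal injective presentation of $M=\Ker f$ and a map
$0\to\bigoplus_kI_k^{v_k}$. The decorated representation $\M(f)=(M,\bv)$ has
$\bg$-vector $\bg$, and it is indecomposable if and only if $f$ is.

Let $h\colon J^0\to J^1$ be a second map of this kind. By left exactness of
$\Hom(M,-)$, the number $E(\M(f),\M(h))$ is the dimension of the cokernel of
$\Hom(M,J^0)\to\Hom(M,J^1)$. As $J^t$ is injective, we have
$\Hom(M,J^t)=\Hom(I^0,J^t)/\Hom(I^1,J^t)f$ for $t=0,1$. This gives the formula of
\cite{DF}:
\begin{equation}\label{pres}
E(\M(f),\M(h))=\dim\frac{\Hom(I^0,J^1)}{h\Hom(I^0,J^0)+\Hom(I^1,J^1)f}.
\end{equation}

The next lemma is a form of \cite[Theorem~1.2]{P}. We include a proof.

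\begin{lemma}\label{general}
For each $\bg\in\ZZ^3$ there is a strongly reduced component $Z(\bg)$ with generic
$\bg$-vector $\bg$ whose general element is $\M(f)$ for general $f\in H_\bg$. More
precisely, there is an irreducible variety $Y$ with dominant morphisms to $H_\bg$ and
to $Z(\bg)$, such that a point with image $f$ in $H_\bg$ has image isomorphic to
$\M(f)$ in $Z(\bg)$.
\end{lemma}

\begin{proof}
The maps $f$ of maximal rank at every vertex form a dense open subset of $H_\bg$. Let
$\bd$ be the dimension vector of their kernels. Let $Y$ consist of the pairs
$(f,\iota)$, where $f$ is such a map and $\iota$ is a choice of bases of the three
spaces of $\Ker f$. This is a principal $G_\bd$-bundle over that open subset, so it is
irreducible of dimension $\dim H_\bg+\dim G_\bd$. Let $Z$ be the closure of the image
of the morphism $Y\to\rep_\bd(\Lambda')$ that writes $\Ker f$ in the chosen bases.

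A point of the fibre over $M$ consists of an embedding $\iota\colon M\to I^0$ and an
embedding $I^0/\iota M\to I^1$. Since $I^1$ is injective,
$\hom(I^0/\iota M,I^1)=\dim H_\bg-\hom(M,I^1)$. So each non-empty fibre is open in a
vector bundle over the variety of embeddings $M\to I^0$, and has dimension
\[
\hom(M,I^0)+\dim H_\bg-\hom(M,I^1)=\dim H_\bg-\bd\cdot\bg .
\]
Hence $\dim Z=\dim G_\bd+\bd\cdot\bg$. Shrink $Y$ so that $\bg(\Ker f)$ is constant on
it. Then the decoration $\bv$ of $\M(f)$ is constant too, and Lemma~\ref{crit} applies
to $Z(\bg)=Z\times\{\bv\}$.
\end{proof}

By Theorem~\ref{cls}(i), the $Z(\bg)$ are all the strongly reduced components.

\begin{prop}\label{theta}
Put $\theta(g_1,g_2,g_3)=(-g_3,-g_2,-g_1)$. The map $Z(\bg)\mapsto Z(\theta\bg)$
restricts to an automorphism $\theta$ of $\Gamma'$. It preserves rigidity and changes
the sign of the level.
\end{prop}

\begin{proof}
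Let $\sigma$ be the anti-automorphism of the completed path algebra that exchanges the
vertices $1$ and $3$, exchanges $\alpha_i$ and $\beta_i$, and fixes $\gamma_i$. It
preserves each of the three cycles in $W'$ up to cyclic equivalence, so it descends to
$\Lambda'$. Maps between direct sums of the $I_k$ are matrices over $\Lambda'$.
Transposing them and applying $\sigma$ to the entries is a duality $f\mapsto f^*$ of the
category of finite-dimensional injective modules, with $I_k^*=I_{4-k}$.

This duality gives linear isomorphisms $H_\bg\to H_{\theta\bg}$ that preserve
indecomposability. By \eqref{pres} we have $E(\M(f),\M(h))=E(\M(h^*),\M(f^*))$. Taking
general $f$ and $h$ in Lemma~\ref{general}, we see that $Z(\bg)$ is indecomposable if
and only if $Z(\theta\bg)$ is, and that
\[
E(Z(\bg),Z(\bg'))=E(Z(\theta\bg'),Z(\theta\bg)).
\]
Taking $h=f$ general gives $E(Z(\bg))=E(Z(\theta\bg))$.
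\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(ii)]
By Corollary~\ref{full} and Proposition~\ref{theta}, $\Gamma$ and $\theta\Gamma$ are the
full subgraphs of $\Gamma'$ on the vertices of level $\geq0$ and of level $\leq0$. Both
are connected by part (i), and both contain $Z_{\kappa_1}$. So $\Gamma'$ is connected.

By Propositions~\ref{vertices} and~\ref{theta}, the rigid vertices of $\Gamma'$ are those
of level $1$ and those of level $-1$. The former span a connected graph by part (i),
and $\theta$ maps it isomorphically onto the graph spanned by the latter.

It remains to exclude an edge between a vertex $Z$ of level $1$ and a vertex $Z'$ of
level $-1$. Given such an edge, $\overline{Z\oplus Z'}$ would be a strongly reduced
component of level $0$, by Theorem~\ref{cls}(ii). By Proposition~\ref{comp} its modules
would be killed by all paths of length three, and hence so would the modules in $Z'$.
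Lemma~\ref{level} would then give $\ell(Z')\geq0$, a contradiction.
\end{proof}

\end{document}
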